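\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ham}{{\cal H}}
\newcommand{\lam}{\lambda}
\newcommand{\Dta}{\Delta}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Growth of ground and excited state tunnel splittings in the
Fe$_8$ spin Hamiltonian at large transverse field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Semiclassical calculations for the biaxial spin model of Fe$_8$ indicate
that the ground state tunnel splitting ceases to oscillate, and grows, in a
large hard axis field. Exact results are obtained here for every spin and
every anisotropy ratio. Above the last quenching field, the ground state
splitting divided by the excess field is strictly increasing, between
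explicit sharp limits. The splitting of every excited doublet increases
across any field interval at least as long as one period of the low field
oscillation. In the uniaxial limit all the splittings are strictly increasing.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

At low temperatures the molecular magnet Fe$_8$ acts as a single spin
$J=10$~\cite{barra}. With a magnetic field $H$ along its hard axis, the
simplest model for it is
\begin{equation}
\ham = k_1J_z^2 + k_2J_y^2 - g\mu_B HJ_z, \qquad k_1>k_2>0. \label{ham}
\end{equation}
We allow any integer or half-integer $J$, and put $\lam=k_2/k_1$ and
\begin{equation}
H^*=(1-\lam)^{1/2}\,\frac{2k_1J}{g\mu_B},\qquad
H_q=\Bigl(1-\frac1{2J}\Bigr)H^*.
\end{equation}
(Table~\ref{tab} collects the notation.) We write the levels as
$E_0\le E_1\le\dots\le E_{2J}$. The splitting of the $n$th doublet is
$\Dta_n=E_{2n+1}-E_{2n}$, where $2n+1\le 2J$.

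The splitting $\Dta_0$ oscillates with period $H^*/J$, and vanishes for the
last time at $H_q$. The oscillation was predicted by Garg~\cite{agepl} and
observed by Wernsdorfer and Sessoli~\cite{ws}. The range $H>H^*$ was studied
by Chudnovsky and Martinez Hidalgo~\cite{ch} and by Garg~\cite{ag99}. The
latter paper gives the instanton action there in closed form, shows that it is
real, and argues that $\Dta_0$ should grow monotonically because the barrier
is shrinking.

Later work has gone in two directions. One is semiclassical, and has supplied
prefactors and formulas for excited doublets at large
$J$~\cite{dpi,vf,gkps}. The other is exact, and concerns the degeneracies.
Ke\c{c}ecio\u{g}lu and Garg~\cite{kg} located all of them,
Bruno~\cite{bruno} found sum rules for their Berry charges, and Ghassemi
Tabrizi~\cite{gt} has recently exhibited the symmetry behind them and proved
that they are conical. We know of no proof for finite $J$ and general $\lam$
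that any splitting grows beyond the last degeneracy. The barrier argument
cannot supply one, since a semiclassical formula does not control the sign of
an exact derivative. It also says nothing about levels above the barrier.

We shall prove two statements, valid for all $0<\lam<1$. The first is that for
$J\ge1$ and $H>H_q$, the ratio $\Dta_0/(H-H_q)$ is a strictly increasing
function of $H$, with
\begin{equation}
\frac{2J\lam(1-\lam)^{J-1/2}}{1-(1-\lam)^{2J}}
<\frac{\Dta_0}{g\mu_B(H-H_q)}<1 . \label{res1}
\end{equation}
The two bounds are the limits as $H\to H_q$ and $H\to\infty$. In particular,
$\Dta_0$ is strictly increasing all the way from its last zero to infinite
field. (For $J=1/2$, $\Dta_0=g\mu_BH$.)

The second statement is our main result. Let
\begin{equation}
H_j=(1+j/J)H^*,\qquad j=0,1,2,\dots . \label{Hj}
\end{equation}
If $H_q<H<H'$, and the interval $[H,H']$ contains one of the $H_j$, then for
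every $J$ and every doublet $n$,
\begin{equation}
\Dta_n(H')>\Dta_n(H). \label{res2}
\end{equation}
Thus Eq.~(\ref{res2}) holds whenever $H>H_q$ and $H'-H\ge H^*/J$. Also, every
splitting is larger for $H>H^*$ than it is at $H^*$, so the field found from
the instanton has an exact meaning at finite $J$. Letting $k_2\to k_1$, we
shall deduce that all splittings of the uniaxial model increase strictly for
$H>0$. For $n\ge1$ and $\lam<1$, we do not prove monotonicity between two
consecutive $H_j$.

In Sec.~\ref{ode} we convert Eq.~(\ref{ham}) into a differential equation, and
in Sec.~\ref{ground} we derive the first statement. The second is harder,
because excited states have nodes. In Sec.~\ref{hill} we identify the doublets
with gaps of a Hill equation. In Sec.~\ref{map} we construct a function which
sends the $j$th level to $j\pi$ and covers a comb-shaped region. In
Sec.~\ref{compare} we show that the teeth of the comb shorten as $H$ grows,
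and obtain Eq.~(\ref{res2}).

\section{Differential equation for the levels}
\label{ode}

The reduction of spin Hamiltonians to differential operators is well
known~\cite{uz}. We need the following form of it. Define
\begin{equation}
N=2J,\quad \nu=\frac{2JH}{H^*},\quad
r=\frac{1-\sqrt{1-\lam}}{1+\sqrt{1-\lam}},\quad \epsilon=\frac{k_2}{4r}.
\end{equation}
Then $g\mu_BH=\epsilon(1-r^2)\nu$. The field $H_q$ corresponds to $\nu=N-1$,
and $H_j$ to $\nu=N+2j$. Represent the state $\sum_m c_m|m\rangle$ by the
polynomial $\sum_m c_m\binom{N}{J-m}^{1/2}(\sqrt r\,z)^{J-m}$. The standard
matrix elements of $J_z$ and $J_\pm$ give $\ham=\epsilon L+\text{const}$, where
\begin{equation}
Lz^l=-l(l-1)z^{l-2}+\bigl[(1+r^2)l(l-N)+(1-r^2)\nu l\bigr]z^l
-r^2(N-l)(N-l-1)z^{l+2}.
\end{equation}
The eigenvalue equation $Lf=ef$ is therefore
\begin{equation}
-\frac1w(awf')'-N(N-1)r^2z^2f=ef, \label{sl}
\end{equation}
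with
\begin{equation}
a=(1-z^2)(1-r^2z^2),\qquad w=(1-z^2)^\alpha(1-r^2z^2)^{-\beta},
\end{equation}
\begin{equation}
\alpha=\tfrac12(\nu-N-1),\qquad \beta=\tfrac12(\nu+N+1).
\end{equation}
The exponents are $0$ and $-\alpha$ at $z=\pm1$, and $0$ and $\beta$ at
$z=\pm1/r$. From now on $H>H_q$, which is to say $\alpha>-1$.

Equation~(\ref{sl}) on $(-1,1)$, with $f$ analytic at $\pm1$, is then a
self-adjoint Sturm-Liouville problem. Its eigenvalues $e_0<e_1<\cdots$ are
continuous in $\nu$, and the $j$th eigenfunction has $j$ zeros and parity
$(-1)^j$. The $N+1$ spin states are eigenfunctions with at most $N$ zeros, so
they are the lowest $N+1$. Hence
\begin{equation}
\Dta_n=\epsilon\,(e_{2n+1}-e_{2n}).
\end{equation}

We shall also use the Schr\"odinger form. Put $z=\sn x$, with modulus $r$ and
quarter periods $K$, $K'$, and let
$\Psi=(\cn x)^{\alpha+1/2}(\dn x)^{1/2-\beta}f$. Substitution gives
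$-\Psi_{xx}+U\Psi=e\Psi$, where
\begin{equation}
U=(\alpha^2-\tfrac14)\xi+(\beta^2-\tfrac14)\frac{r^2}{\xi}
-(\alpha+\tfrac12)^2-(\beta-\tfrac12)^2r^2,\qquad
\xi=\frac{\dn^2x}{\cn^2x}. \label{U}
\end{equation}
On $(-K,K)$, $U$ differs by a bounded function from the P\"oschl-Teller
potential $(\alpha^2-\frac14)(\pi/2K)^2\sec^2(\pi x/2K)$. The minimax
principle thus gives
\begin{equation}
e_j=(\pi/2K)^2(j+\alpha+\tfrac12)^2+O(1),\qquad j\to\infty. \label{weyl}
\end{equation}
Note that $\epsilon$ and $K$ do not depend on $H$.

\section{Growth of ground state splitting for $H>H_q$}
\label{ground}

Let $f_0=1+\cdots$ and $f_1=z+\cdots$ be the two lowest eigenfunctions. We
first show that all their higher coefficients are positive, and decrease as
$H$ grows.

In either parity sector $\ham$ is tridiagonal, with off-diagonal elements
$\langle m-2|\ham|m\rangle=-t_m<0$. The lowest state therefore has $c_m>0$.
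Differentiate its eigenvalue equation with respect to $g\mu_BH$, multiply by
$c_{m'}$, and sum over $m'\le m-2$. The left side telescopes, leaving
\begin{equation}
\frac{t_mc_mc_{m-2}}{g\mu_B}\,\frac{d}{dH}\ln\frac{c_{m-2}}{c_m}
=\sum_{m'\le m-2}\bigl(m'-\langle J_z\rangle\bigr)c_{m'}^2<0 .
\end{equation}
This proves the assertion. It follows that
\begin{equation}
F=(1-r^2z^2)^{1-N}f_0f_1/z
\end{equation}
is a nonincreasing function of $H$ for $0\le z\le1$. For $N\ge2$ it is also a
strictly increasing function of $z$, equal to $1$ at $z=0$.

Next we use a Wronskian identity, as in Herring's formula~\cite{herring}. The
quantity $aw(f_0f_1'-f_0'f_1)$ equals $1$ at $z=0$ and $0$ at $z=1$, and its
derivative is $-(e_1-e_0)wf_0f_1$. Therefore
\begin{equation}
\frac{\epsilon}{\Dta_0}=\int_0^1wf_0f_1\,dz
=\frac1{2(1-r^2)}\int_0^1v^\alpha F\,dv,\qquad v=\frac{1-z^2}{1-r^2z^2}.
\end{equation}
Since $g\mu_B(H-H_q)=2\epsilon(1-r^2)(\alpha+1)$, this can be written as
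\begin{equation}
\frac{g\mu_B(H-H_q)}{\Dta_0}=\int_0^1F\big|_{v=s^{1/(\alpha+1)}}\,ds .
\label{ratio}
\end{equation}
At fixed $s$, raising $H$ raises $v$ and so lowers $z$. Both this and the
change in the coefficients lower $F$. The right side of Eq.~(\ref{ratio}) is
thus strictly decreasing in $H$.

As $H\to\infty$, $z\to0$, and the integral tends to $1$. As $H\to H_q$,
$z\to1$. At $H_q$ itself $(1\pm rz)^N$ solve Eq.~(\ref{sl}), and $f_0$, $f_1$
are their normalized even and odd parts. The integral then tends to
\begin{equation}
\frac{(1+r)^{2N}-(1-r)^{2N}}{4Nr(1-r^2)^{N-1}}
=\frac{1-(1-\lam)^N}{N\lam(1-\lam)^{(N-1)/2}},
\end{equation}
which completes the proof of the first statement. The limiting slope in
Eq.~(\ref{res1}) is the known magnetization step at a factorizing
field~\cite{rcm}.

\section{The doublets as gaps of a Hill equation}
\label{hill}

In this section and the next, $\nu$ is not an integer. Integer values will be
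recovered by continuity. By a Pick function we mean one that is analytic, with
positive imaginary part, in the upper half plane $\mathbb C_+$.

On the line $x=is$, the potential $U$ is smooth and even, with period $2K'$,
and $\Psi_{ss}+U\Psi=e\Psi$ is a Hill equation. That the level pairs of the
spin can be viewed in this way was noted in Ref.~\cite{hillspin}, where
monotonic growth is also stated for some special cases.

We use the following facts of Floquet theory~\cite{mw}. The spectrum in $e$
lies below $\max U$, and consists of bands separated by gaps. A gap may be
closed, i.e., shrunk to a point. There is a continuous nonincreasing function
$\kappa(e)$, which vanishes above the spectrum and is an integer on each gap.
Inside the bands it decreases strictly, and the two Floquet solutions have no
zeros and gain phases $\pm\pi\kappa$ per period. The periodic and antiperiodic
solutions belong to the gap edges, have multiplier $(-1)^\kappa$, and have
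exactly $\kappa$ zeros per period. The monodromy is $\pm1$ at a closed gap,
and a Jordan block at an edge of an open one.

For $e\in\mathbb C_+$, let $\psi(z)$ be the solution of Eq.~(\ref{sl}) whose
$\Psi$ decays as $s\to+\infty$, with $\psi(0)=1$. Define
\begin{equation}
\tpsi(z)=\psi(-z),\qquad Q(e)=-i\psi'(0).
\end{equation}
For real $e$ we take limits from $\mathbb C_+$. The Weyl function $Q$ is a
Pick function. It is real in open gaps. It is analytic and positive imaginary
inside the bands and at closed gaps. Because $U$ is even, $Q$ has no zero or
pole inside a gap. At the edge of an open gap it is $0$ or $\infty$, according
as the edge solution is even or odd. Across a finite open gap it therefore
increases from $0$ to $\infty$, or from $-\infty$ to $0$. Above the spectrum,
$Q>0$.

One period in $s$ is one circuit of the imaginary $z$ axis through
$z=\infty$, which corresponds to $x=iK'$. Near this point every solution $f$
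is single valued and $O(z^N)$, since $U$ is regular there and
$\beta-\alpha=N+1$. The circuit can thus be deformed into a loop around $1$
and $1/r$.

Regard solutions as functions in the first quadrant. Let $M_1$ continue them
down through $(0,1)$ and back up through $(1,1/r)$. Let $M_2$ continue them
down through $(1,1/r)$ and back up through $(1/r,\infty)$. Then $M=M_2M_1$ is
the circuit down the imaginary axis, and
\begin{equation}
M\psi=\rho\psi,\qquad M\tpsi=\rho^{-1}\tpsi .
\end{equation}
In $\mathbb C_+$, $|\rho|>1$. In the bands, $\psi$ gains the phase $\pi\kappa$
on the way down the imaginary axis, and $\rho=e^{i\pi(\kappa+N)}$. The term
$N$ comes from the factor relating $f$ to $\Psi$, which has a zero of order
$N$ at $iK'$.

Let $\chi$ be the solution with exponent $0$ at $z=1$, and $\eta$ the solution
with exponent $\beta$ at $z=1/r$. Put $\sigma=e^{2\pi i\alpha}=e^{2\pi i\beta}$,
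which is not real. The eigenvalues of $M_1$ are $1$ and $\sigma^{-1}$, and
those of $M_2$ are $1$ and $\sigma$. Moreover
\begin{equation}
M_1\chi=\chi,\qquad M_2\eta=\sigma\eta,\qquad
(M-1)\chi=(M_2-1)\chi\in\mathbb C\,\eta . \label{mono}
\end{equation}
We now draw three conclusions.

(a) \emph{The $n$th doublet forms the edges of the gap $\kappa=N-2n$.}
A spin state is a polynomial, so it has $\rho=1$, and its $\Psi$ has at most
$N$ zeros per period. The Hill equation has exactly $N+1$ such solutions, at
the edges of the gaps $\kappa=N,N-2,\dots$. These edges are therefore
$e_0,\dots,e_N$. For even $N$, $e_N$ is the top of the spectrum. The lower
member of each doublet is even, so $Q>0$ on $(e_{2n},e_{2n+1})$.

(b) \emph{All gaps with $\rho=-1$ are open, and all gaps with $\rho=1$ and
$\kappa>N$ are closed.} This is the coexistence phenomenon known for Ince's
equation~\cite{mw}, and can be seen directly. If $M=-1$, Eq.~(\ref{mono})
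gives $\chi\propto\eta$, whence $M\chi=\sigma\chi$, a contradiction.

At an edge of an open gap with $\rho=1$, the range of $M-1$ is spanned by the
unique invariant solution $f$, which is even or odd. Suppose $M\chi\ne\chi$.
Then $f\propto\eta$, so $M_1f=M_2^{-1}f=\sigma^{-1}f$. This makes $f$ equal to
$(1-z^2)^{-\alpha}(1-r^2z^2)^\beta$ times an entire function, which cannot be
$O(z^N)$. Hence $M\chi=\chi$, and $f\propto\chi$ is analytic at $\pm1$ and
$\pm1/r$. It is thus a polynomial, and $\kappa\le N$.

(c) \emph{The eigenvalues $e_j$ with $j>N$ lie above the Hill spectrum.}
At such an eigenvalue $\chi$ is even or odd, and is not a polynomial. The
difference $(M-1)\chi$ of its continuations to $z=\infty$ through the two half
planes is then nonzero, has definite parity, and is a multiple of $\eta$.

So on the segment from $x=iK'$ to $K+iK'$, the Schr\"odinger equation has a
solution with $\Psi\Psi_x=0$ at the first end, which vanishes as the power
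$\beta+\frac12$ at the second. Multiplying by $\bar\Psi$ and integrating shows
that $e_j$ exceeds the minimum of $U$ on this segment. Now
\begin{equation}
U-U(iK')=(\xi-r^2)\bigl[\alpha^2-\tfrac14-(\beta^2-\tfrac14)/\xi\bigr].
\end{equation}
The bracket is negative for $0<\xi\le1$, because $\beta>\max(|\alpha|,\frac12)$.
On the segment $0<\xi\le r^2$, and on the imaginary axis $r^2\le\xi\le1$.
Hence $e_j>U(iK')=\max_sU(is)$.

\section{Conformal map for the spectrum}
\label{map}

The Weyl function of the real interval is $P(e)=\chi'(0)/\chi(0)$. It is a
meromorphic Pick function, with zeros at the $e_{2j}$ and poles at the
$e_{2j+1}$. On the real axis it is positive only in the intervals
$(e_{2j},e_{2j+1})$. By (a) and (c), $Q>0$ in all of these.

The bounded harmonic function $\arg P-\arg Q$ thus has boundary values in
$[0,\pi]$, and so $T=P/Q$ is itself a Pick function. We set
\begin{equation}
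R=\frac{T-i}{T+i},
\end{equation}
so that $|R|<1$ in $\mathbb C_+$. In open gaps $T$ is real and $|R|=1$. In the
bands $P<0$, so $R$ is real and $|R|<1$. Comparing logarithmic derivatives at
$z=0$, and then applying $M-1$, we find that with suitable normalizations
\begin{equation}
\chi=\psi-R\tpsi,\qquad \eta=\rho\psi+R\tpsi . \label{chieta}
\end{equation}
The second relation is obtained for $\rho\ne1$, and extends to closed gaps by
continuity.

We first show that $R$ vanishes only at the real points where
\begin{equation}
\kappa=\nu+1,\ \nu+3,\ \nu+5,\ \dots, \label{zeros}
\end{equation}
and that it has a simple zero at each of them.

Suppose a Floquet solution in a band has pure exponents $\gamma_1$ at $1$ and
$\gamma_2$ at $1/r$, and $l$ other zeros in the right half plane. By the
argument principle, its phase gain down the imaginary axis is
\begin{equation}
2\pi(l+\gamma_1+\gamma_2)-\pi N . \label{argp}
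\end{equation}
If $R=0$, then $\chi\propto\eta$. Whenever $\chi\propto\eta$ we have
$M\chi=\sigma\chi$. Since $|\sigma|=1$, $e$ is then real and inside a band.
The phase gain (\ref{argp}) is $\pi(2l+\nu+1)>0$. Hence $\chi\propto\psi$,
$R=0$, and Eq.~(\ref{zeros}) holds.

Conversely, let $\kappa$ be as in Eq.~(\ref{zeros}), so that $\rho=\sigma$,
and suppose that $R\ne0$. Equation~(\ref{chieta}) gives
$(M_2-1)\chi=(1-\rho^{-1})\eta$. Therefore $M_2-1$ annihilates
$\eta-\rho\chi=(1+\rho)R\tpsi$. It follows that $M_2\tpsi=\tpsi$ and
$M_1\tpsi=\sigma^{-1}\tpsi$, so $\tpsi$ has exponents $-\alpha$ and $0$. Its
phase gain is $-\pi\kappa$, and Eq.~(\ref{argp}) gives $\kappa=\nu-1-2l$,
which is a contradiction.

The points (\ref{zeros}) are thus exactly the eigenvalues of the self-adjoint
problem on $(1,1/r)$ defined by $\chi\propto\eta$. At these the Wronskian of
$\chi$ and $\eta$ has simple zeros. By Eq.~(\ref{chieta}), so does $R$.

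We can now define the Pick function
\begin{equation}
\Theta(e)=-i\ln(-R)=2\arctan T,\qquad \Theta(e_0)=0 .
\end{equation}
(The pair $\kappa$, $\Theta$ is modelled on the length and twist coordinates
for the monodromy of Heun's equation~\cite{nrs}. We use no result from that
theory.) Its boundary values are continuous except at the zeros of $R$, and
are easily traced.

In an open gap $\Theta$ is real, analytic, and has positive derivative. In a
finite open gap $T$ is $0$ at one edge, $\infty$ at the other, and neither in
between, so $\Theta$ increases by exactly $\pi$. In the bands $\Re\Theta$ is a
constant multiple of $\pi$, except that it jumps up by $\pi$ when a zero of
$R$ is passed from right to left. The gaps $\kappa=N,N-1,\dots,1$ are all
open. Above the spectrum, $\Theta$ is a multiple of $\pi$ precisely at the
$e_j$. Consequently
\begin{equation}
\Theta(e_j)=j\pi,\qquad j=0,1,2,\dots . \label{quant}
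\end{equation}

To the left of $e_0$, the open gaps are those with $\kappa=N+1,N+3,\dots$.
Define the integer $p\ge0$ by
\begin{equation}
N+2p-2<\nu<N+2p . \label{p}
\end{equation}
Moving leftward, we meet $p$ open gaps before the first zero of $R$, and these
bring $\Re\Theta$ down to $-p\pi$. After that, zeros and open gaps alternate,
and $\Re\Theta$ stays between $-p\pi$ and $(1-p)\pi$.

For $1-p\le j\le N$, let $B_j$ be the stretch of spectrum given by
\begin{equation}
\begin{aligned}
N-j&<\kappa<N-j+1 && (j\ge0),\\
N-2j-1&<\kappa<N-2j+1 && (j<0).
\end{aligned}\label{Bj}
\end{equation}
On $B_j$ we have $\kappa<\nu+1$ and $\Re\Theta=j\pi$. To its left
$\Re\Theta\le j\pi$, and to its right $\Re\Theta\ge j\pi$. Since $\Im\Theta$
vanishes at both ends, $\Theta$ maps $B_j$ onto a slit
\begin{equation}
S_j=\{j\pi+iy:\ 0<y\le h_j\},\qquad h_j=\max_{B_j}\,(-\ln|R|).
\end{equation}
Let $\Omega$ be the quadrant $\Re W>(1-p)\pi$, $\Im W>0$, with the slits
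removed. Such combs were brought into spectral theory by Marchenko and
Ostrovskii~\cite{mo,ey}. Unlike the usual comb maps, $\Theta$ is not
one-to-one, since it returns infinitely often to the strip on the left of
$\Omega$. We need the following two properties instead.

(i) \emph{In $\mathbb C_+$, $\Re\Theta>-p\pi$, and $\Theta$ takes no value on
any $S_j$.}

(ii) \emph{Every point of $\Omega$ has exactly one preimage in $\mathbb C_+$,
and $\Theta'\ne0$ there.}

To prove these, we first note that $\Theta$ is the Poisson integral of its
boundary values. Transferred to the disk, a Pick function lies in the Hardy
class $H^{q}$ for every $q<1$. By Smirnov's theorem it lies in $H^1$ if its
boundary values are integrable~\cite{duren}. The relevant measure on the real
axis is $dt/(1+t^2)$. The imaginary part of a Pick function is always
integrable. Here the real part is bounded on the left, and is $O(t^{1/2})$ on
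the right by Eqs.~(\ref{weyl}) and (\ref{quant}). The Poisson formula
therefore applies, and gives $\Re\Theta>-p\pi$.

Now let $t_0$ lie in some $B_j$, or inside an open gap with
$\Theta(t_0)>(1-p)\pi$. Since $\Theta$ is analytic at $t_0$, the function
\begin{equation}
G(e)=\frac{\Theta(e)-\Theta(t_0)}{e-t_0}
\end{equation}
is also in $H^1$. Its real part is nonnegative on the real axis, and positive
above the spectrum. Hence $\Re G>0$ in $\mathbb C_+$. In particular
$\Theta(e)\ne\Theta(t_0)$, which proves (i).

Any $W\in\Omega$ can be written as $\Theta(t_0)+iy$, with such a $t_0$ and
$y>0$. The equation $\Theta(e)=W$ then reads
\begin{equation}
e=t_0+iy/G(e).
\end{equation}
The right side maps $\mathbb C_+$ into itself, and is not the identity. By the
Schwarz lemma it has at most one fixed point, at which its derivative is not
$1$. So $W$ has at most one preimage, and $\Theta'\ne0$ there.

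It remains to show that a preimage exists. The points of $\Omega$ that have
one form a nonempty open set. If this set were not all of $\Omega$, some path
in it would end at a point $W_*\in\Omega$ having no preimage. The lifted path
cannot accumulate in $\mathbb C_+$. Nor can it accumulate on the real axis,
where the values of $\Theta$ lie outside $\Omega$. It therefore goes to
infinity, with $\Theta\to W_*$. But $\Theta\to\infty$ along the positive real
axis. The bounded function $(\Theta-i)/(\Theta+i)$ would then have two
different asymptotic values at one boundary point, contrary to Lindel\"of's
theorem~\cite{nev}. This proves (ii).

\section{Comparison of splittings at two fields}
\label{compare}

We begin by showing that the slits shorten as the field grows. Fix a
noninteger $\kappa>0$, and take a noninteger $\nu>\max(N-1,\kappa-1)$. Let a
dot denote the derivative with respect to $\nu$ at fixed $\kappa$. Then $e$
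varies, but $\rho$ does not. With $\psi_1=\psi$ and $\psi_2=R\tpsi$, consider
\begin{equation}
I(z)=w\,(\psi_2\dot\psi_1-\psi_1\dot\psi_2)
=\frac{w\,(\eta\dot\chi-\chi\dot\eta)}{1+\rho}, \label{I}
\end{equation}
where the second form follows from Eq.~(\ref{chieta}).

This function is analytic in the first quadrant, and is $O(z^{-2})$ at
infinity. The second form shows that, apart from logarithmic factors, it is
$O(1+|1-z|^\alpha)$ near $1$ and $O(1)$ near $1/r$. By Cauchy's theorem, its
integrals along the positive real and imaginary axes are equal. We compare
their imaginary parts.

On $(0,1)$, $\psi_1$ and $\psi_2$ are real, and so is $I$. On $(1/r,\infty)$,
$w$ is real because $\beta-\alpha$ is an integer. Reflection in $(0,1)$ shows
that $\bar\psi_1=\rho\psi_1$ and $\bar\psi_2=\rho^{-1}\psi_2$ there, so $I$ is
again real. On the imaginary axis $\psi_2=R\bar\psi$, whence
$\Re I=-\dot R\,w|\psi|^2$.

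Only the interval $(1,1/r)$ is left. There $\chi$ is real, $w$ has phase
$e^{-i\pi\alpha}$, and $\eta$ has some constant phase $e^{i\vartheta}$. The
Wronskian, evaluated at $z=0$, is
\begin{equation}
aw(\chi\eta'-\chi'\eta)=2(1+\rho)|Q|R . \label{wr}
\end{equation}
It follows that $\vartheta-\pi\alpha$ is independent of $\nu$, so
$\dot\vartheta=\pi/2$. Eliminating $w/(1+\rho)$ between Eqs.~(\ref{I}) and
(\ref{wr}), we get $\Im I=-\pi|Q|R\,{\cal G}$, where
\begin{equation}
{\cal G}=\frac{\chi\eta}{a(\chi\eta'-\chi'\eta)} .
\end{equation}
Altogether,
\begin{equation}
\frac{\dot R}{R}\int_0^\infty w(iy)\,|\psi(iy)|^2\,dy
=\pi|Q|\int_1^{1/r}{\cal G}\,dz . \label{Rdot}
\end{equation}

The eigenvalues of the problem on $(1,1/r)$ are the points (\ref{zeros}).
Since $\kappa<\nu+1$, $e$ lies above all of them. As $a<0$ on this interval,
the number of nodes increases with decreasing $e$, and so by Sturm's theorem
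neither $\chi$ nor $\eta$ has a zero inside it. The ratio $\eta/\chi$ is
monotonic, and its modulus tends to $0$ at $1/r$. Hence ${\cal G}>0$.

Equation~(\ref{Rdot}) now shows that $|R|$ increases with $\nu$ at fixed
$\kappa$. Because $R$ is continuous in $\nu$, this holds across integer values
as well. The intervals (\ref{Bj}) do not depend on $\nu$. Therefore, for
noninteger $\nu<\nu'$,
\begin{equation}
h_j(\nu')\le h_j(\nu),\qquad 1-p(\nu)\le j\le N. \label{heights}
\end{equation}

Suppose next that $\nu$ and $\nu'$ are separated by one of the numbers $N+2j$,
so that $p(\nu')\ge p(\nu)+1$. By (i) and Eq.~(\ref{heights}), all values of
$\Theta_\nu$ lie in $\Omega(\nu')$. By (ii), the composition
\begin{equation}
\Phi=\Theta_{\nu'}^{-1}\circ\Theta_\nu
\end{equation}
is a well-defined Pick function. Comparing nested combs in this way is a form
of the Lindel\"of principle~\cite{kk}. It is useful here because it does not
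require $\Theta_\nu$ to be one-to-one.

Write $e_j$ and $e_j'$ for the eigenvalues at $\nu$ and $\nu'$. By
Eq.~(\ref{quant}), $\Phi$ is real and analytic on each doublet interval
$(e_{2n},e_{2n+1})$, and maps it onto $(e'_{2n},e'_{2n+1})$. It is also real
and analytic on $(e_{N+1},\infty)$, where $\Phi(e_j)=e_j'$. The Nevanlinna
representation of a Pick function gives, on these intervals,
\begin{equation}
\Phi'(e)=c+\int\frac{d\tau(t)}{(t-e)^2}, \label{nevrep}
\end{equation}
where $c\ge0$, and $\tau$ is a positive measure with no mass on the intervals
themselves. In particular, $\tau$ is carried by $t\le e_{N+1}$.

Let $e$ lie in a doublet interval, and let $\tilde e>2e_{N+1}-e_0$. Then
$|t-e|\le\tilde e-t$ for all $t\le e_{N+1}$, and so
$\Phi'(e)\ge\Phi'(\tilde e)$. Averaging over $e$ and $\tilde e$, we obtain
\begin{equation}
\frac{\Dta_n(\nu')}{\Dta_n(\nu)}\ge\frac{e'_l-e'_i}{e_l-e_i}
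\qquad\text{for } l>i,\quad e_i>2e_{N+1}-e_0 . \label{final}
\end{equation}

All quantities in Eq.~(\ref{final}) are continuous in $\nu$ and $\nu'$. It
therefore holds for all $N-1<\nu\le N+2j\le\nu'$, integer or not. If
$\nu<\nu'$, Eq.~(\ref{weyl}) shows that $e'_l-e_l\to+\infty$, so the right
side exceeds $1$ for large $l$. This proves Eq.~(\ref{res2}).

We turn finally to the uniaxial model, $k_1=k_2$. Fix $0<H<H'$ and let
$k_2\to k_1$. Then $H^*\to0$, so Eq.~(\ref{res2}) eventually applies, and in
the limit $\Dta_n(H')\ge\Dta_n(H)$. For $k_1=k_2$ and $H>0$, $\ham$ is an
irreducible tridiagonal matrix in the $J_x$ basis, so its levels are simple
and analytic in $H$. Further, $\Dta_n/g\mu_BH\to1$ as $H\to\infty$. Being
analytic, nondecreasing, and not constant, every $\Dta_n$ is strictly
increasing.

The fields $H_j$ enter the proof at just one point. Each time one of them is
passed, the integer $p$ rises by one, and $\Omega$ gains the strip which was
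previously covered many times. Between two consecutive $H_j$ this does not
happen, and $\Phi$ is not defined on all of $\mathbb C_+$. We expect the
excited splittings to increase there also, but have proved this only for the
ground doublet.

\begin{table}[h]
\caption{Parameters used in the text.}
\label{tab}
\begin{tabular}{c@{\qquad}c}
Symbol & Definition \\
\hline
$\lam$ & $k_2/k_1$ \\
$H^*$ & $2J[k_1(k_1-k_2)]^{1/2}/g\mu_B$ \\
$H_q$ & $(1-1/2J)H^*$ \\
$H_j$ & $(1+j/J)H^*$ \\
$N$, $\nu$ & $2J$, $\ 2JH/H^*$ \\
$r$ & $(1-\sqrt{1-\lam})/(1+\sqrt{1-\lam})$ \\
$\epsilon$ & $k_2/4r$ \\
$\alpha$, $\beta$ & $(\nu-N-1)/2$, $\ (\nu+N+1)/2$
\end{tabular}
\end{table}

\end{document}
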